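\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\red{red}
\DeclareMathOperator\area{area}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\M{{\mathcal M}}
\def\IH{{\mathcal{IH}}}
\def\IC{{\mathbf{IC}}}
\def\K{{\mathsf K}}
\def\DB{{\mathsf B}^*}
\def\b{^{\scriptscriptstyle\bullet}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\TT{{\mathbb T}}
\def\QQ{{\mathbb Q}}
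\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\mm{{\mathfrak m}}
\def\lot{\otimes^{\mathbf L}}

\begin{document}

\title[Integral and Modular Intersection Cohomology]
{Equivariant Intersection Cohomology\\ of Toric Varieties with Integral\\ and Modular Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barthel, Brasselet, Fieseler and Kaup proved that the rational equivariant
intersection cohomology of a toric variety is a minimal extension sheaf on
its fan~$\Delta$. We treat coefficients in an arbitrary principal ideal
domain~$R$. Their theorem holds over~$R$ if and only if a certain integer
$e(\Delta)$, computed from the fan, is invertible in~$R$, and we bound
$\log e(\Delta)$ optimally up to a constant factor. For every~$R$, including
$\ZZ$, equivariant intersection cohomology is computed by a ``minimal
extension complex'' over a sheaf of algebras made from integer-valued
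polynomials. As a consequence, in dimension~$n$ and in characteristic~$p$, it
is determined by the reduction of the fan modulo~$p^r$ as soon as
$p^r\ge n$. Whenever $p^r<n$, this fails even for the Euler characteristic of
the intersection cohomology of projective simplicial toric varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
The cohomology of a toric variety $X_\Delta$ can be read off from the
fan~$\Delta$ as long as the singularities are mild. If the integral cohomology
vanishes in odd degrees, for instance if $X_\Delta$ is smooth and compact,
then the cohomology equivariant under the torus~$\TT$ is the ring of integral
piecewise polynomial functions on~$\Delta$ (see \cite{Fr}). For arbitrary
singularities, Barthel, Brasselet, Fieseler and Kaup \cite{BBFK1} found the
corresponding statement for intersection cohomology, with rational
coefficients. We want to remove that restriction on the coefficients.

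Let us recall their result, in a form that makes sense over any principal
ideal domain~$R$. Give $\Delta$ the topology whose open sets are the subfans.
Let $\A$ be the sheaf whose stalk $A_\sigma$ is the polynomial ring over~$R$
on the lattice $N_\sigma$ of the cone~$\sigma$, with linear forms in
degree~$2$. An overline denotes reduction modulo the ideal~$\mm$ of polynomials
without constant term. A sheaf $\E$ of graded $\A$-modules is a {\it minimal
extension sheaf\/} if it has the following properties.
\begin{description}
\item[(N)] {\it Normalization:} $E_o\cong R$ for the zero cone~$o$.
\item[(PF)] {\it Pointwise Freeness:} each stalk $E_\sigma$ is free over
$A_\sigma$.
\item[(LME)] {\it Local Minimal Extension:} for $\sigma\ne o$, restriction to
the boundary gives an isomorphism
$\overline E_\sigma\to\overline E_{\partial\sigma}$.
\end{description}
Over a field, there is exactly one such sheaf up to isomorphism. The main
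theorem of \cite{BBFK1} says that for $R=\QQ$, it is the presheaf
$$
  \IH\b_\TT\colon\Lambda\longmapsto IH\b_\TT(X_\Lambda;R).
$$

The theory was extended to non-rational fans in \cite{BBFK2,BreLu,Ka}; see
\cite{BrPr} for a survey. Lunts \cite{Lu} described the whole equivariant
derived category by means of~$\A$, and Ishida \cite{Is} treated general
perversities. All this is in characteristic zero. Integral results such as
those of \cite{Fr,FrFu,We} concern ordinary cohomology and Borel--Moore
homology. In characteristic~$p$, one usually replaces the intersection complex
by a parity sheaf \cite{JMW}, and it is the parity sheaf that constructions of
minimal extension type compute for moment graphs \cite{FiWi} and for matroids
\cite{BHMPW}. Here we keep intersection cohomology itself. The surface
$xy=z^p$, for which (PF) fails over $\FF_p$, shows that there are two
questions: for which~$R$ does the theorem remain true, and what takes its
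place for the others?

For the first question, call a prime~$p$ {\it exceptional\/} for~$\Delta$ if
the minimal extension sheaf over~$\FF_p$ violates the vanishing condition of
\cite{BBFK2},
$$
  \overline E{}^{\,j}_\sigma=0\qquad\text{for all $\sigma\ne o$ and
  $j\ge\dim\sigma$}.\leqno{\rm(V)}
$$
This is decided by linear algebra over $\FF_p$. There turn out to be finitely
many exceptional primes, and we write $e(\Delta)$ for their product. To
estimate it, we use the number $f(\Delta)$ of {\it flags}, that is, of
non-empty chains of cones. We say that a fan in $\ZZ^n$ has {\it height at
most\/}~$h$ if its cones are generated by lattice vectors in $[-h,h]^n$.

For the second question, we construct a sheaf $\B$ of differential graded (dg)
algebras with cohomology~$\A$. Its stalk at~$\sigma$ is a tensor algebra on
finitely many integer-valued polynomials with arguments in~$N_\sigma$. The
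three axioms have counterparts for dg modules, which characterize a {\it
minimal extension complex}. Finally, we call fans $\Delta,\Delta'$ in lattices
$N,N'$ {\it congruent modulo\/}~$q$ if there are an isomorphism
$\sigma\mapsto\sigma'$ of their face posets and an isomorphism
$N/qN\to N'/qN'$ that maps each $N_\sigma/qN_\sigma$ onto
$N'_{\sigma'}/qN'_{\sigma'}$.

\begin{mtheorem}
Let $\Delta$ be a fan in a lattice of rank $n\ge2$, and let $R$ be a principal
ideal domain.
\begin{enumerate}
\item[i)] The presheaf $\IH\b_\TT$ with coefficients in~$R$ is a minimal
extension sheaf if and only if $e(\Delta)$ is invertible in~$R$.
\item[ii)] For every~$R$, it is the presheaf
$\Lambda\mapsto H\b(\E(\Lambda))$, where $\E$ is the minimal extension complex
over~$\B$. If $(n-1)!$ is invertible in~$R$, one may replace $\B$ by~$\A$.
\item[iii)] Let $R$ be a field of characteristic~$p$, and let $q>1$ be a power
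of~$p$. If $q\ge n$, then $\IH\b_\TT$ and $IH\b(X_\Delta;R)$ depend only on
the congruence class of~$\Delta$ modulo~$q$. If $q<n$, both statements fail
for some projective simplicial fans of dimension~$n$.
\item[iv)] If $\Delta$ has height at most $h\ge2$, then
$e(\Delta)\le h^{Cf(\Delta)}$, where $C$ depends only on~$n$. For $n\ge4$,
this is optimal up to the value of~$C$: every large prime~$p$ is exceptional
for the fan of faces of a four-dimensional cone with $h=O((\log p)^3)$ and
$f=O(\log p/\log\log p)$.
\end{enumerate}
\end{mtheorem}

Over a field of characteristic~$p$, the sheaf $\A$ depends only on the fan
modulo~$p$. So by ii) and iii), piecewise polynomials determine intersection
cohomology in dimension~$n$ precisely if $p\ge n$. By iv), an exceptional
prime can be much larger than every minor of the matrix of ray generators.

The theorem of \cite{BBFK1} is an input to~i); we do not reprove it. Part~i)
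is the toric counterpart of criteria known for Schubert varieties
\cite{Wi1,FiWi}, and the examples in~iv) may be compared with Williamson's
torsion explosion \cite{Wi2}, although here the dimension stays fixed. The
passage from equivariant sheaves to dg modules on the fan follows
\cite{BeLu,Lu}. What has to be added for ii) and~iii) is a finite model for
the cochains on the strata, and a rigidity lemma which shows how little of
that model determines the rest.

The plan is the following. Section~1 constructs $\B$ and compares it with
other models. Section~2 studies the sheaf of equivariant intersection
cochains, and section~3 characterizes it by axioms; this gives ii) and the
first half of~iii). Part~i) is proved in section~4, the second half of~iii) in
section~5, and part~iv) in section~6.

\setcounter{section}{-1}
\section{Preliminaries}

\noindent
Throughout, $R$ is a principal ideal domain, possibly a field, and is the
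coefficient ring unless another one is named. A {\it residue field\/} of~$R$
is its quotient by a maximal ideal. We fix a lattice~$N$ of rank~$n$, the
torus $\TT=N\otimes\CC^*$ and a fan~$\Delta$ in~$N$. The assumption $n\ge2$
matters only in sections 1.B and~5.

For a cone $\sigma$, let $N_\sigma$ be the intersection of~$N$ with its linear
span, and let $\TT_\sigma=N_\sigma\otimes\CC^*$. We write $\tau\prec\sigma$
for a proper face, $\partial\sigma$ for the fan of proper faces, and
$\langle\sigma\rangle$ for the fan of all faces. The affine variety $X_\sigma$
has the closed orbit $O_\sigma=\TT/\TT_\sigma$. It is the product of a torus
with a contractible $\TT_\sigma$-toric variety $Z_\sigma$. Let $Z^*_\sigma$ be
the complement of the fixed point in~$Z_\sigma$. We adjoin to $\Delta$ a
largest element~$\infty$, with $N_\infty=N$ and $\TT_\infty=\TT$. For
$x\in\Delta\cup\{\infty\}$ we put $A_x=\Sym_R\Hom(N_x,R)$, and we write
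$A=A_\infty$.

A sheaf $\E$ on $\Delta$ amounts to its stalks
$E_\sigma=\E(\langle\sigma\rangle)$ and compatible restriction maps. We write
$E_\Lambda=\E(\Lambda)$. The sheaf is flabby if and only if all maps
$E_\sigma\to E_{\partial\sigma}$ are onto. In that case, each maximal cone
$\sigma$ of a subfan~$\Lambda$ gives an exact sequence
\begin{equation}\label{MV}
  0\to E_\Lambda\to E_{\Lambda\setminus\{\sigma\}}\oplus E_\sigma\to
  E_{\partial\sigma}\to0 .
\end{equation}
A minimal extension sheaf is flabby and vanishes in odd degrees. Over a field,
it is obtained by taking for $E_\sigma$ the minimal free cover of
$E_{\partial\sigma}$, as in \cite[\S3]{BBFK1}. So it exists, is unique up to
isomorphism, and is compatible with field extensions.

The next lemma uses the cellular complex of \cite{BBFK2,BreLu}.

\begin{lemma}\label{pd}
Let $\sigma\neq o$, and let $\E$ be a minimal extension sheaf over~$R$ on
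$\partial\sigma$. Then $E_{\partial\sigma}$ has projective dimension at most
one over~$A_\sigma$. For each residue field~$k$, the sheaf $\E\otimes_Rk$ is a
minimal extension sheaf over~$k$, with sections $E_\Lambda\otimes_Rk$.
\end{lemma}

\begin{proof}
The kernel $K_\tau$ of $E_\tau\to E_{\partial\tau}$ is a free $R$-module. By
flabbiness, its elements extend $R$-linearly to sections over
$\partial\sigma$ that vanish on all cones not containing~$\tau$. These
extensions identify $\E$, as a sheaf of $R$-modules, with the direct sum of
the constant sheaves $K_\tau$ on the closed sets
$\{\rho\,;\,\tau\preceq\rho\prec\sigma\}$; one checks this on stalks by
induction on the dimension. Thus $E_\Lambda=\bigoplus_{\tau\in\Lambda}K_\tau$,
and the second assertion follows.

Let $d=\dim\sigma$, and let $W^c$ be the sum of the stalks at the faces of
codimension~$c$. The restriction maps, with incidence signs, form a complex of
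$A_\sigma$-modules
$$
  0\to E_{\partial\sigma}\to W^1\to\dots\to W^d\to0 .
$$
Over $R$, it is the sum of the augmented cellular chain complexes, with
coefficients in $K_\tau$, of cross-section polytopes of the cones
$\sigma/\tau$. So it is exact. Since $W^c$ has projective dimension at
most~$c$, descending induction shows that the same is true of
$\ker(W^c\to W^{c+1})$. Take $c=1$.
\end{proof}

\section{Equivariant Cochains of Toric Varieties}

\noindent
Let $E\TT=(\CC^\infty\setminus\{0\})^n$, and write $Y_\TT=E\TT\times_\TT Y$
for a $\TT$-space~$Y$. The stratum $(O_\sigma)_\TT=E\TT/\TT_\sigma$ is a
classifying space of $\TT_\sigma$, with cohomology~$A_\sigma$. For general~$R$
we have to remember its cochains.

\begin{definition}
A {\it model\/} $\M$ on $\Delta$ consists of dg $R$-algebras $M_x$ for
$x\in\Delta\cup\{\infty\}$, compatible restriction homomorphisms, and an
isomorphism of the diagram of algebras $H\b(M_x)$ with the diagram~$A_x$. Two
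models are {\it equivalent\/} if they are joined by a chain of homomorphisms
that induce the identity on all~$A_x$.
\end{definition}

One model is $\A$, with zero differential. Another is the {\it topological
model\/} $\C$, where $C_x$ is the algebra of normalized singular cochains on
$E\TT/\TT_x$.

\section*{1.A. A Finite Model on the Fan}

\noindent
In this section, ``simplicial algebra'' means augmented simplicial commutative
$R$-algebra. The normalized chains of a simplicial algebra~$S$ form a dg
algebra under the shuffle product, with homology $\pi_*S$. If $S$ is
degreewise free over~$R$, we let $\DB S$ be the $R$-dual of the reduced bar
construction of that dg algebra. This is a contravariant functor to dg
algebras, and it takes weak equivalences to quasi-isomorphisms.

For a lattice $L$, let $\K L$ be its nerve, the simplicial abelian group with
$L^s$ in degree~$s$. We put $L_R=R\otimes L$ and consider
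$$
  S(L)=R[\K L],\qquad S_m(L)=S(L)/I^m,\qquad G(L)=\Sym_R(R\otimes\K L),
$$
where $I$ is the augmentation ideal of the group ring in each degree.

\begin{lemma}\label{bar}
{\rm i)} Both $\pi_*S(L)$ and $\pi_*G(L)$ are the exterior algebra
$\bigwedge L_R$, and $S(L)\to S_m(L)$ induces its projection onto
$\bigwedge^{<m}L_R$.

{\rm ii)} The model $x\mapsto\DB S(N_x)$ is equivalent to~$\C$, and the model
$x\mapsto\DB G(N_x)$ is equivalent to~$\A$.
\end{lemma}

\begin{proof}
The algebra $\pi_*S(L)$ is the homology of a torus. The normalized chains of
$G(L)$ are the bar construction of $\Sym L_R$, and antisymmetrization is a
natural quasi-isomorphism of dg algebras from $\bigwedge L_R$ to it. In
particular, the only homotopy group of $I^j/I^{j+1}=\Sym^j(R\otimes\K L)$ is
$\bigwedge^jL_R$ in degree~$j$, and it is spanned by products of classes of
degree one. The long exact sequences of the $I$-adic filtration now give~i).

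The dual bar construction of $\bigwedge L_R$ maps naturally and
quasi-isomorphically to $\Sym\Hom(L,R)$, by Koszul duality. This proves the
claim on~$\A$. For a reduced simplicial group $\Gamma$, the natural twisting
cochain of \cite{Sz} gives a quasi-isomorphism of dg coalgebras from the
chains on the classifying complex $\overline W\Gamma$ to the bar construction
of the chains on~$\Gamma$. We apply this to $\Gamma=\K N_x$. Summation in the
circle defines a natural homomorphism $|\K N_x|\to N_x\otimes S^1\subset\TT_x$,
which is a homotopy equivalence. So the diagrams $|\overline W\K N_x|$ and
$E\TT/\TT_x$ are weakly equivalent, and the claim on $\C$ follows.
\end{proof}

\begin{definition}
The {\it finite model\/} $\B$ is given by $B_x=\DB S_{n+1}(N_x)$.
\end{definition}

All $N_x$ have rank at most~$n$, so Lemma~\ref{bar} shows that {\it $\B$ is
equivalent to~$\C$}. Here is a concrete description. For $1\le s\le n$,
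consider the integer-valued polynomials $\varphi(v_1,\dots,v_s)$ on $N_x^s$ of
total degree at most~$n$ that vanish whenever some $v_i$ is zero. They form a
free abelian group of finite rank, with a basis of products of binomial
coefficients in the coordinates. We place this group in degree $s+1$. Then
$B_x$ is the tensor algebra over~$R$ on the sum of these $n$ groups. The
differential of~$\varphi$ is a signed sum of its coboundary as a group cochain
and of the $s-1$ tensors obtained by splitting the arguments into two
consecutive blocks. In particular $B_x^0=R$, $B^1_x=0$ and $B_o=R$. The use of
integer-valued polynomials as cochains is due to Ekedahl \cite{Ek}; see also
\cite{Ho}.

\section*{1.B. Models and Truncated Group Rings}

\noindent
Passing from $S_{n+1}$ to $S_n$ kills the top exterior power of~$N$. We show
that, nevertheless, no information is lost. This gain of one step is what
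makes the bounds in the Main Theorem optimal. We use Quillen's simplicial
model structure on simplicial algebras \cite{Qu}, in which surjections are
fibrations.

\begin{lemma}\label{rigid}
Let $\Pi$ be a finite poset whose chains have at most $n$ elements, where
$n\ge2$. Let $S\to U\leftarrow S'$ be maps of $\Pi$-diagrams of simplicial
algebras, the second one surjective. Suppose that for each $x\in\Pi$, the
algebras $\pi_*S_x$ and $\pi_*S'_x$ are exterior algebras on finitely many
generators of degree one, and that both maps induce the projection onto the
part of degree less than~$n$. Then there are weak equivalences of diagrams
$S\leftarrow\widetilde S\to S'$ over~$U$, with all $\widetilde S_x$ cofibrant.
\end{lemma}

\begin{proof}
By functorial replacement, we may assume that all $S_x$ are cofibrant. The
algebra $G(\ZZ^r)$ is free on $r$ spheres of dimension one, and a basis of
$\pi_1S_x$ gives a weak equivalence $G(\ZZ^r)\to S_x$. Hence the mapping space
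$\Map(S_x,V)$ is equivalent to the $r$-th power of the loop space of the
augmentation ideal of~$V$, naturally in~$V$. It follows that the Kan fibration
\begin{equation}\label{fib}
  \Map(S_x,S'_y)\longrightarrow\Map(S_x,U_y)
\end{equation}
is onto on all homotopy groups and bijective in degrees less than $n-1$. Its
fibres are therefore non-empty and $(n-2)$-connected.

Let $\widetilde S_y$ be the Bousfield--Kan homotopy colimit of the $S_x$ with
$x\le y$ (see \cite[Ch.~18]{Hi}). It is cofibrant, and
$\widetilde S_y\to S_y$ is a weak equivalence because $y$ is a final object.
The diagram $\widetilde S$ is built from one cell for each chain
$x_0<\dots<x_a$. This cell is the tensor product of $S_{x_0}$ with an
$a$-simplex. It is present at all $y\ge x_a$, and it is attached along the
boundary of the simplex to cells of shorter chains.

We lift $\widetilde S\to U$ to $S'$ by induction on~$a$. To extend a lift over
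one cell means to lift an $a$-simplex, relative to its boundary, along
\eqref{fib} for $x=x_0$ and $y=x_a$. That is possible since $a\le n-1$. The
resulting map $\widetilde S\to S'$ is bijective on $\pi_1$, because $n\ge2$.
So it is an isomorphism of exterior algebras on~$\pi_*$.
\end{proof}

\begin{theorem}\label{models}
{\rm i)} Let $R$ be a field of characteristic~$p$, and let $q\ge n$ be a power
of~$p$. A congruence modulo~$q$ between two fans identifies their finite
models up to equivalence.

{\rm ii)} If $(n-1)!$ is invertible in~$R$, then $\B$ is equivalent to~$\A$.
\end{theorem}

\begin{proof}
Let $\Pi$ consist of $\infty$ and the cones of dimensions $1,\dots,n-1$. Its
chains have at most $n$ elements. We extend $\Pi$-diagrams to
$\Delta\cup\{\infty\}$ by taking $R$ at the zero cone and the value at
$\infty$ at each $n$-dimensional cone. This recovers the diagrams $S(N_x)$ and
$G(N_x)$ from their restrictions to~$\Pi$. We shall use Lemma~\ref{rigid} with
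$S_x=S(N_x)$ and $U_x=S_n(N_x)$, and then apply~$\DB$. This is allowed since
cofibrant simplicial algebras are degreewise free over~$R$.

i) In the group ring of any lattice $L$, we have
$[qv]-1=([v]-1)^q\in I^n$. So $R[L]/I^n=R[L/qL]/I^n$. Taking $L=N_x^s$ for
all~$s$, we see that a congruence identifies the diagrams $S_n(N_x)$ and
$S_n(N'_{x'})$. Put $S'_x=S(N'_{x'})$.

ii) The formula $[v]\mapsto\sum_{j<n}v^j/j!$ defines a natural ring
homomorphism
$$
  R[L]/I^n\longrightarrow\Sym(L_R)/\Sym^{\ge n}(L_R).
$$
It is an isomorphism, since it induces one on the associated graded rings.
Hence $U_x$ is the quotient of $G(N_x)$ by the polynomials of degree at
least~$n$. Put $S'_x=G(N_x)$ and use Lemma~\ref{bar}.
\end{proof}

\section{The Equivariant Intersection Cochain Sheaf}

\noindent
Let $X=X_\Delta$, and let $\IC$ be Deligne's complex \cite{GoMPh} on $X_\TT$
for the middle perversity. It is the constant sheaf~$R$ in degree zero on the
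open stratum. For $\sigma\ne o$, let $i$ and $j$ be the inclusions of
$(O_\sigma)_\TT$ and of its complement into $(X_\sigma)_\TT$. Then the
attaching map induces an isomorphism
\begin{equation}\label{attach}
  i^*\IC\;\cong\;\tau_{<\dim\sigma}\,i^*{\mathbf R}j_*j^*\IC .
\end{equation}
The hypercohomology of $\IC$ on $(X_\Lambda)_\TT$ is $IH\b_\TT(X_\Lambda)$. On
a fibre of $(X_\Lambda)_\TT\to B\TT$ it is $IH\b(X_\Lambda)$. In particular,
$IH\b(Z_\sigma)=\tau_{<\dim\sigma}IH\b(Z^*_\sigma)$.

Let $D^b_\TT(X)$ be the derived category of bounded complexes on $X_\TT$ whose
cohomology sheaves are locally constant and finitely generated on each
stratum. The strata are simply connected, so these sheaves are constant there.
The toric morphism $X_\sigma\to O_\sigma$ makes $(X_\sigma)_\TT$ a bundle over
$E\TT/\TT_\sigma$ whose fibre is the cone~$Z_\sigma$. Thus, for
$F\in D^b_\TT(X)$,
\begin{equation}\label{contract}
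  H\b((X_\sigma)_\TT,F)\;\cong\;H\b((O_\sigma)_\TT,i^*F).
\end{equation}

On a locally contractible space $Y$, the sheaf $\mathcal S$ of normalized
singular cochains is a sheaf of dg algebras and a flat resolution of~$R$. For
a complex $F$ that is bounded below, let $\Phi(Y,F)$ be the complex of global
sections of the Godement resolution of $\mathcal S\otimes_RF$. It is a dg
module over the singular cochains of~$Y$, it computes $H\b(Y,F)$, and it is an
exact functor of~$F$. The bundle projections above are compatible with passing
to faces. Hence
$$
  \I\colon\Lambda\longmapsto\Phi((X_\Lambda)_\TT,\IC)
$$
is a flabby sheaf of dg $\C$-modules on $\Delta$, and
$H\b(I_\Lambda)=IH\b_\TT(X_\Lambda)$.

We need two notions for dg modules $W$ over an algebra $M_x$ of a model. The
{\it reduction\/} of $W$ is $\red_xW=M_o\lot_{M_x}W$. We call $W$ {\it
finitely built below degree\/}~$d$ if, in the derived category, it is obtained
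by finitely many extensions from modules $M_x[-a]$ with $a<d$. An example is
$M_x\lot_RV[-a]$ for a finitely generated $R$-module~$V$ and $a<d$, since $V$
has a free resolution of length one.

\begin{proposition}\label{top}
Let $\sigma$ be a cone of dimension $d\ge1$.
\begin{enumerate}
\item[i)] The $C_\sigma$-module $I_\sigma$ is finitely built below degree~$d$.
\item[ii)] The mapping cone of $I_\sigma\to I_{\partial\sigma}$ has no
cohomology in degrees less than~$d$.
\item[iii)] For every subfan $\Lambda$, one has
$H\b(\red_\infty I_\Lambda)\cong IH\b(X_\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{contract}, the module $I_\sigma$ is quasi-isomorphic to
$\Phi((X_\sigma)_\TT,i_*i^*\IC)$. The cohomology sheaves of $i^*\IC$ are
constant, finitely generated, and in degrees less than~$d$. So this complex is
obtained by finitely many extensions from constant sheaves $R[-a]$ with $a<d$.
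As $\Phi((X_\sigma)_\TT,i_*R)$ is quasi-isomorphic to $C_\sigma$, we get~i).
By \eqref{attach} and \eqref{contract}, the mapping cone in ii) computes the
hypercohomology of $\tau_{\ge d}\,i^*{\mathbf R}j_*j^*\IC$, which proves~ii).

For iii), let $F$ be the derived direct image of $\IC$ under
$(X_\Lambda)_\TT\to B\TT$. Then $I_\Lambda$ is quasi-isomorphic to
$\Phi(B\TT,F)$, and the cohomology sheaves of~$F$ are constant with stalk
$IH\b(X_\Lambda)$. Restriction to a point $b$ gives a natural map
$R\lot_{C_\infty}\Phi(B\TT,F)\to F_b$. It is a quasi-isomorphism for the
constant sheaf~$R$, hence for all finite extensions of its shifts, hence
for~$F$.
\end{proof}

From iii) we obtain the Eilenberg--Moore spectral sequence
\begin{equation}\label{EM}
  \Tor^A_i(R,IH\b_\TT(X_\Lambda))^j\;\Longrightarrow\;IH^{j-i}(X_\Lambda),
\end{equation}
whose edge homomorphism is the forgetful map.

\section{Minimal Extension Complexes}

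\begin{definition}
A flabby sheaf $\E$ of dg modules over a model~$\M$ is a {\it minimal
extension complex\/} if it satisfies the following conditions.
\begin{description}
\item[(N$'$)] The cohomology of $E_o$ is $R$, in degree zero.
\item[(PF$'$)] For $\sigma\ne o$, the $M_\sigma$-module $E_\sigma$ is finitely
built below degree $\dim\sigma$.
\item[(LME$'$)] For $\sigma\ne o$ and $j<\dim\sigma$, the map
$H^j(\red_\sigma E_\sigma)\to H^j(\red_\sigma E_{\partial\sigma})$ is
bijective.
\end{description}
\end{definition}

Condition (PF$'$) implies $H^j(\red_\sigma E_\sigma)=0$ for
$j\ge\dim\sigma$. So, given (PF$'$), condition (LME$'$) says that the
reduction of the mapping cone $W$ of $E_\sigma\to E_{\partial\sigma}$ has no
cohomology below degree $\dim\sigma$. By \eqref{MV}, the cohomology of~$W$ is
bounded below. If it starts in degree~$a$, then the Koszul complex shows that
$\Tor_i^{A_\sigma}(R,H\b W)$ contributes to $H\b(\red_\sigma W)$ only in
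degrees at least $a+i$. So $H\b(\red_\sigma W)$ also starts in degree~$a$.
We may therefore replace (LME$'$) by the condition
\begin{equation}\label{cone}
  H^j\bigl({\rm Cone}(E_\sigma\to E_{\partial\sigma})\bigr)=0
  \qquad\text{for $j<\dim\sigma$}.
\end{equation}

\begin{proposition}\label{unique}
Every model admits a minimal extension complex~$\E$, unique up to
quasi-isomorphism. The presheaf of $A$-modules $\Lambda\mapsto H\b(E_\Lambda)$
and the modules $H\b(\red_\infty E_\Lambda)$ depend, up to isomorphism, only
on the equivalence class of the model.
\end{proposition}

\begin{proof}
{\it Existence.} Put $E_o=M_o$. Let $d=\dim\sigma\ge1$, and suppose $\E$ is
defined on $\partial\sigma$. By \eqref{MV}, the cohomology of
$E_{\partial\sigma}$ is bounded below and finitely generated in each degree.
Starting from $P=0$, suppose we have a map $P\to E_{\partial\sigma}$ with $P$
finitely built below degree~$d$, such that the cohomology of its mapping
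cone~$W$ starts in a degree $a<d$. There is a map
$$
  M_\sigma\lot_RH^a(W)[-a]\longrightarrow W
$$
that is bijective on $H^a$. Since $A^1_\sigma=0$, its mapping cone $W'$ has no
cohomology in degrees up to~$a$. The homotopy fibre $P'$ of
$E_{\partial\sigma}\to W'$ is an extension of $M_\sigma\lot_RH^a(W)[-a]$
by~$P$, and we replace $P$ by~$P'$. After finitely many steps, \eqref{cone}
holds for~$P$. Let $E_\sigma$ be a semi-free resolution of~$P$, enlarged by a
contractible semi-free summand so that it maps onto $E_{\partial\sigma}$.

{\it Uniqueness.} Let $\E$ be as just constructed, and let $\E'$ be any
minimal extension complex. By (N$'$) there is a quasi-isomorphism
$E_o\to E'_o$. Suppose it has been extended to a quasi-isomorphism over
$\partial\sigma$. Then $E_{\partial\sigma}\to E'_{\partial\sigma}$ is a
quasi-isomorphism, by \eqref{MV}. If $P$ is finitely built below degree~$d$
and $W$ has no cohomology below degree~$d$, then
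$\Hom(P,W)=\Hom(P,W[-1])=0$ in the derived category. Hence each of the two
maps $E_\sigma\to E'_{\partial\sigma}$ and
$E'_\sigma\to E'_{\partial\sigma}$ factors uniquely through the other, and
through itself. So $E_\sigma$ and $E'_\sigma$ are isomorphic over
$E'_{\partial\sigma}$ in the derived category. As $E_\sigma$ is semi-free, the
isomorphism is given by a module map that commutes with restriction up to a
homotopy $E_\sigma\to E'_{\partial\sigma}$. This homotopy lifts to
$E'_\sigma$ by flabbiness. Subtracting the boundary of the lift makes the map
commute strictly with restriction.

{\it Change of model.} Restriction of scalars along a quasi-isomorphism of
models preserves (N$'$), (PF$'$) and \eqref{cone}. It changes neither
$H\b(E_\Lambda)$ nor $H\b(\red_\infty E_\Lambda)$. Together with existence and
uniqueness, this proves the last assertion.
\end{proof}

We can now prove part ii) and the first half of part iii) of the Main Theorem.

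\begin{theorem}\label{main}
Let $\E$ be a minimal extension complex over~$\B$. Then
$$
  IH\b_\TT(X_\Lambda)\cong H\b(E_\Lambda)\qquad\text{and}\qquad
  IH\b(X_\Lambda)\cong H\b(\red_\infty E_\Lambda)
$$
for all subfans $\Lambda$, the first being an isomorphism of presheaves of
$A$-modules. If $(n-1)!$ is invertible in~$R$, the same holds with $\A$ in
place of~$\B$. If $R$ is a field of characteristic~$p$ and $q\ge n$ is a power
of~$p$, then both theories depend only on the fan modulo~$q$.
\end{theorem}

\begin{proof}
The sheaf $\I$ satisfies (N$'$) because $E\TT$ is contractible. By
Proposition~\ref{top}, it is a minimal extension complex over~$\C$, and the
two formulas hold for it. Now apply Proposition~\ref{unique} to the
equivalence of $\C$ with~$\B$ and to the equivalences of
Theorem~\ref{models}.
\end{proof}

\begin{remark}
The proofs in sections 2 and~3 do not use that the truncation degree is
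$\dim\sigma$. With the corresponding change in (PF$'$) and (LME$'$),
Theorem~\ref{main} holds for every perversity.
\end{remark}

Lunts' argument \cite{Lu} also carries his description of the equivariant
derived category over to our coefficients. For a model $\M$, let $\M^\sigma$
be its restriction to $\langle\sigma\rangle$, extended by zero. Let $D(\M)$ be
the triangulated subcategory that the $\M^\sigma$ generate in the derived
category of sheaves of dg $\M$-modules on~$\Delta$.

\begin{corollary}
The category $D^b_\TT(X)$ is equivalent to $D(\B)$. It is equivalent to
$D(\A)$ if $(n-1)!$ is invertible in~$R$. Over a field of characteristic~$p$,
it depends only on the fan modulo $p^r$ if $p^r\ge n$.
\end{corollary}

\begin{proof}
The constant sheaves on the open sets $(X_\sigma)_\TT$, extended by zero,
generate $D^b_\TT(X)$. Call them $R^\sigma$. By \eqref{contract}, the functor
$\Phi$ sends $R^\sigma$ to~$\C^\sigma$. Evaluation at the unit section
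identifies both $\Hom(R^\sigma,F[j])$ and $\Hom(\C^\sigma,\Phi F[j])$ with
$H^j((X_\sigma)_\TT,F)$. So $\Phi$ is an equivalence onto $D(\C)$. Extension
of scalars along a quasi-isomorphism of models preserves the generators and
the morphisms between their shifts. It remains to apply
Theorem~\ref{models}.
\end{proof}

\section{Pointwise Freeness and Local Minimal Extension Property of
$\IH\b_\TT$}

\noindent
We return to the original axioms. Call a cone $\sigma\ne o$ {\it good\/}
over~$R$ if $\IH\b_\TT$ satisfies (PF) and (LME) at~$\sigma$; the zero cone
counts as good. At a good cone, the restriction to $\partial\sigma$ is onto.
If all cones of a fan are good, the Mayer--Vietoris sequences therefore split
into short exact sequences \eqref{MV}. By induction on the number of cones,
$\IH\b_\TT$ is then a sheaf, and hence a minimal extension sheaf.

Note that $IH\b_\TT(X_\sigma)=IH\b_{\TT_\sigma}(Z_\sigma)$ and
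$IH\b_\TT(X_{\partial\sigma})=IH\b_{\TT_\sigma}(Z^*_\sigma)$. If
$d=\dim\sigma$, then $Z^*_\sigma$ is the product of a line with a compact
oriented pseudomanifold of dimension $2d-1$ whose strata have even
codimension. So over any field~$k$, Poincar\'e duality \cite{GoMPh} gives
\begin{equation}\label{PD}
  IH^j(Z^*_\sigma;k)\;\cong\;IH^{2d-1-j}(Z^*_\sigma;k)^* .
\end{equation}

\begin{proposition}\label{local}
Let $\sigma$ be a cone of dimension $d\ge1$ whose proper faces are good, and
put $E=IH\b_\TT(X_{\partial\sigma})$.
\begin{enumerate}
\item[i)] The forgetful map identifies $\overline E$ with the even part of
$IH\b(Z^*_\sigma)$. The odd part of $IH\b(Z^*_\sigma)$ is torsion-free.
\item[ii)] The cone $\sigma$ is good if and only if $\overline E$ vanishes in
all degrees $j\ge d$. In that case, $IH\b(Z^*_\sigma)$ is free over~$R$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The module $E$ lives in even degrees. By Lemma~\ref{pd}, it has a
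projective resolution $0\to F_1\to F_0\to E\to0$ over $A_\sigma$. So the
spectral sequence \eqref{EM} for the $\TT_\sigma$-variety $Z^*_\sigma$ has two
adjacent columns and degenerates. The even part of the abutment is
$\overline E$. The odd part is $\Tor_1^{A_\sigma}(R,E)$, a submodule of the
torsion-free module $\overline F_1$.

ii) If $\sigma$ is good, then \eqref{EM} gives
$\overline E\cong\overline{IH\b_\TT(X_\sigma)}\cong IH\b(Z_\sigma)$, which
vanishes in degrees $j\ge d$.

Conversely, assume this vanishing, and let $k$ be a residue field. By
induction on~$d$, the modules $IH\b(Z^*_\tau)$ are free for
$o\ne\tau\prec\sigma$. They are the stalk cohomology of the complexes that are
truncated in the construction of $\IC$ on~$Z^*_\sigma$. So these truncations
commute with $\lot_Rk$. Derived direct images do so as well, since $k$ has a
finite free resolution. We obtain exact sequences
$$
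  0\to IH^j(Z^*_\sigma)\otimes_Rk\to IH^j(Z^*_\sigma;k)\to
  \Tor_1^R(IH^{j+1}(Z^*_\sigma),k)\to0 .
$$
By i), the middle term vanishes for even $j\ge d$. By \eqref{PD}, it vanishes
for odd $j<d$. As this holds for all~$k$, we conclude that for odd $j<d$, the
module $IH^j(Z^*_\sigma)$ is zero and $IH^{j+1}(Z^*_\sigma)$ is torsion-free.
Hence $IH\b(Z^*_\sigma)$ is free, and restriction maps $IH\b(Z_\sigma)$
isomorphically onto its even part~$\overline E$.

Since $IH\b(Z_\sigma)$ is free and even, the Leray spectral sequence over
$B\TT_\sigma$ degenerates. Thus $IH\b_\TT(X_\sigma)$ is free over~$A_\sigma$,
and the forgetful map identifies its reduction modulo~$\mm$ with
$IH\b(Z_\sigma)$. The forgetful maps commute with restriction, so (LME) holds.
\end{proof}

\begin{theorem}\label{range}
The presheaf $\IH\b_\TT$ is a minimal extension sheaf over~$R$ if and only if
all exceptional primes of~$\Delta$ are invertible in~$R$.
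\end{theorem}

\begin{proof}
We claim that all cones are good over $R$ if and only if the minimal extension
sheaf over each residue field~$k$ satisfies~(V). Let $\sigma\ne o$ be a
maximal cone. By induction, we may assume that both conditions hold on
$\Delta\setminus\{\sigma\}$. With $E$ as above, Lemma~\ref{pd} shows that the
stalk at~$\sigma$ of the minimal extension sheaf over~$k$ has the reduction
$\overline E\otimes_Rk$. A finitely generated $R$-module is zero if and only
if its tensor products with all residue fields are zero. So the claim follows
from Proposition~\ref{local}.

By the main theorem of \cite{BBFK1}, all cones are good over~$\QQ$. Hence (V)
holds in characteristic zero. It fails in characteristic~$p$ exactly if $p$ is
exceptional. Finally, $p$ is the characteristic of a residue field exactly if
it is not invertible in~$R$.
\end{proof}

\begin{corollary}\label{torsion}
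For a prime $p$, the following statements are equivalent.
\begin{enumerate}
\item[i)] The prime $p$ is not exceptional for $\Delta$.
\item[ii)] None of the groups $IH\b(Z^*_\sigma;\ZZ)$ has $p$-torsion.
\item[iii)] All $IH\b(Z_\sigma;\FF_p)$ vanish in odd degrees.
\item[iv)] Condition {\rm(PF)} holds for $\IH\b_\TT$ over $\FF_p$.
\end{enumerate}
In particular, there are only finitely many exceptional primes.
\end{corollary}

\begin{proof}
If i) holds, all cones are good over $\ZZ_{(p)}$ and over $\FF_p$, and the
other statements follow from Proposition~\ref{local} and its proof. Otherwise,
let $\sigma$ be a minimal cone at which (V) fails over~$\FF_p$, and let
$d=\dim\sigma$. Over both rings, its proper faces are good and $\sigma$ is
not. Over $\ZZ_{(p)}$, the part of $\overline E$ in degrees $j\ge d$ is
non-zero, and it is torsion because $\sigma$ is good over~$\QQ$. So ii) fails.
Over $\FF_p$, duality \eqref{PD} gives a non-zero class of odd degree less
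than~$d$ on $Z^*_\sigma$. It extends to $Z_\sigma$, so iii) fails. The
extension has no equivariant lift, since $E$ is even. By \eqref{EM}, the
module $IH\b_\TT(X_\sigma)$ is not free.
\end{proof}

This completes the proof of part i) of the Main Theorem.

\section{Congruent Fans with Different Intersection Cohomology}

\noindent
Our examples are branched coverings of $(\PP_1)^n$. Their local intersection
cohomology is given by a complex which is well known in characteristic zero
\cite{CKS}. We include a proof that works over any field~$k$.

Let $t_1,\dots,t_n$ be commuting automorphisms of a vector space or a
sheaf~$V$. Put $s_i=t_i-1$, and $s_J=\prod_{i\in J}s_i$ for
$J\subset\{1,\dots,n\}$. We write
$$
  K(V)=\bigoplus_Js_JV,\qquad\text{with $s_JV$ in degree $|J|$},
$$
for the resulting subcomplex of the Koszul complex of $s_1,\dots,s_n$.

\begin{lemma}\label{nc}
Let $\mathcal L$ be a local system on $(\CC^*)^n$ with finite-dimensional
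fibre~$V$ and monodromies $t_i$. The stalk at the origin of the intersection
complex of $\CC^n$ with coefficients in $\mathcal L$ is quasi-isomorphic to
$K(V)$.
\end{lemma}

\begin{proof}
Pull $\mathcal L$ back to the universal covering of $(\CC^*)^n$, and let
$\Psi$ be its direct image on $\CC^n$. The $t_i$ act on $\Psi$ by deck
transformations. Let $O_S$ be the orbit on which exactly the coordinates with
index in~$S$ vanish. Then $\Psi|_{O_S}$ is the direct image of the constant
sheaf $V$ on the universal covering of~$O_S$. Its stalk is the space of all
maps $\ZZ^{n-|S|}\to V$. The $s_i$ with $i\in S$ act through~$V$. The other
$s_i$ are surjective, and their Koszul complex is a resolution of~$V$. The
same is true with any $s_JV$ in place of~$V$.

It follows that $s_J\Psi|_{O_S}$ is the direct image of the constant sheaf
$s_{J\cap S}V$. It also follows that near a point of $O_S$, the complex
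$K(\Psi)$ is quasi-isomorphic to the pull-back of the analogous complex
on~$\CC^S$. In particular, $K(\Psi)$ is constructible, extends $\mathcal L$,
and has stalk $K(V)$ at the origin. By induction on~$n$, it suffices to verify
the two axioms of \cite{GoMPh} at the origin: the stalk cohomology must vanish
in degrees $\ge n$, and the local cohomology in degrees $\le n$.

The first holds because the last differential of $K(V)$ is onto. For the
second, let $U_S$ be the open set where the coordinates with index outside~$S$
are non-zero. Contracting $U_S$ onto $O_S$, we find that
$H\b(U_S,s_J\Psi)$ is $s_{J\cap S}V$, in degree zero. So the local cohomology
of $s_J\Psi$ at the origin is computed by an augmented \v Cech complex, namely
the total complex of the cube of inclusions $S\mapsto s_{J\cap S}V$. If
$i\notin J$, all edges in direction~$i$ are identities, and this complex is
acyclic. Only $J=\{1,\dots,n\}$ remains. That summand sits in degree~$n$, and
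its local cohomology vanishes in degree zero because the edges are injective.
\end{proof}

For $m\ge1$, let $\Delta(m)$ be the complete fan of coordinate orthants,
considered in the lattice
$$
  N(m)=\{a\in\ZZ^n\,;\;a_1+\dots+a_n\equiv0\bmod m\}.
$$
Its toric variety $Y_m$ is projective and simplicial. The chart of the
positive orthant is the hypersurface $x_1\cdots x_n=z^m$.

\begin{proposition}\label{example}
Let $k$ have characteristic $p$, let $m$ be a power of~$p$, and let $\sigma$
be a maximal cone of $\Delta(m)$. Then $IH^j(X_\sigma;k)$ has dimension
$\binom{n-1}{j}$ for $j<m$ and vanishes for $j\ge m$. Moreover,
$$
  \sum_j(-1)^j\dim IH^j(Y_m;k)=(-1)^{m-1}\,2^n\binom{n-2}{m-1}.
$$
\end{proposition}

\begin{proof}
The inclusion $N(m)\subset\ZZ^n$ induces a finite map $X_\sigma\to\CC^n$ with
a single point over the origin. Direct image under this map preserves the
axioms of the intersection complex. So $IH\b(X_\sigma;k)$ is the cohomology of
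$K(V)$, where
$$
  V=k[t]/(t^m-1)=k[s]/(s^m),\qquad s=t-1,
$$
and each $t_i$ is $t$ or $t^{-1}$. Each $s_i$ is a unit times~$s$. After
rescaling the summands, $K(V)$ becomes
$\bigoplus_j\bigwedge^jk^n\otimes s^jV$, with differential given by
multiplication with $(1,\dots,1)\otimes s$. Choosing a complement of the
vector $(1,\dots,1)$ splits this into the complexes
$$
  {\textstyle\bigwedge^j}k^{n-1}\otimes
  \bigl(s^jV\buildrel s\over\longrightarrow s^{j+1}V\bigr)
$$
in degrees $j$ and $j+1$. The map in brackets is onto. Its kernel has
dimension one for $j<m$ and is zero otherwise. This proves the first
assertion. Only the $2^n$ fixed points contribute to the Euler characteristic
of~$Y_m$, and
$\sum_{j<m}(-1)^j\binom{n-1}{j}=(-1)^{m-1}\binom{n-2}{m-1}$.
\end{proof}

We deduce the second half of part iii) of the Main Theorem.

\begin{theorem}
Let $k$ have characteristic $p$, and let $q$ and $m$ be powers of~$p$ with
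$1<q<n\le m$. Then $\Delta(q)$ and $\Delta(m)$ are congruent modulo~$q$, but
the intersection cohomology Betti numbers of $Y_q$ and $Y_m$ over~$k$ differ,
in the ordinary as well as in the equivariant theory.
\end{theorem}

\begin{proof}
Identify $N(m)$ with the kernel of the form $a_1+\dots+a_n-mb$ on
$\ZZ^n\times\ZZ$. If a cone spans the coordinate subspace with index set
$S\ne\emptyset$, its lattice is the kernel of the same form on
$\ZZ^S\times\ZZ$. All these forms are surjective, so their kernels commute
with reduction modulo~$q$. The reduced forms are the same for all multiples
$m$ of~$q$. This gives the congruence.

By Proposition~\ref{example}, the Euler characteristic is non-zero for $Y_q$
and zero for~$Y_m$. By \eqref{EM}, it equals the rank over $A$ of the even
part of $IH\b_\TT$ minus the rank of the odd part. These ranks are determined
by the equivariant Betti numbers.
\end{proof}

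\section{Some Results on Exceptional Primes}

\noindent
By Corollary~\ref{torsion}, a bound for the exceptional primes amounts to a
bound for torsion. We get one from the finite model over~$\ZZ$. The last step
is the familiar use of Hadamard's inequality, as in \cite{So}.

\begin{theorem}\label{upper}
There is a constant $C$, depending only on~$n$, with the following property.
If $\Delta$ has height at most $h\ge2$, then both $e(\Delta)$ and the order of
the torsion subgroup of $IH\b(X_\Delta;\ZZ)$ are at most $h^{Cf(\Delta)}$.
\end{theorem}

\begin{proof}
We first write down a minimal extension complex over $\B$ for $R=\ZZ$. For a
dg $B_x$-module $W$ that is free over $\ZZ$ and lives in non-negative degrees,
let
$$
  \beta_xW=\bigoplus_{r\ge0}(B_x^{>0}[1])^{\otimes r}\otimes W
$$
be the bar complex. It computes $\red_xW$. Let
$\varepsilon\colon B_x\otimes\beta_xW\to W$ be the bar resolution. Since
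$B_x^{>0}$ starts in degree two, the term of the differential that moves the
first letter out of the bar lowers the degree in $\beta_xW$. Where it lowers
the degree by exactly one, it takes cocycles to cocycles. So the
$B_x\otimes\tau_{\le a}\beta_xW$ are dg submodules, and their successive
quotients are quasi-isomorphic to $B_x\lot H^a(\beta_xW)[-a]$. Put $E_o=\ZZ$.
For $\sigma\ne o$ and $W=E_{\partial\sigma}$, put
$$
  P_\sigma=B_\sigma\otimes\tau_{<\dim\sigma}\,\beta_\sigma W,\qquad
  E_\sigma=W\oplus P_\sigma\oplus W[-1].
$$
The differential is $d(w,u,y)=(dw,du,\varepsilon u-w-dy)$, and the restriction
map is the projection to the first summand. This sheaf is flabby and satisfies
(N$'$), (PF$'$) and \eqref{cone}. By Theorem~\ref{main}, the complex
$L=\beta_\infty E_\Delta$ computes $IH\b(X_\Delta;\ZZ)$.

Let $\widetilde L\supset L$ be the result of the same construction without any
truncation. We work in degrees at most $2n+1$, and all implied constants
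depend only on~$n$. Each $N_x$ has a basis with entries $O(h)$. By Cramer's
rule, the inclusions between these lattices have matrix entries at most
$h^{O(1)}$. We give each $B_x$ the corresponding basis of tensor products of
binomial coefficients. Its structure constants depend only on $n$ and the rank
of~$N_x$, and the restriction maps have entries at most $h^{O(1)}$.

As a graded module, $E_\Lambda$ is the sum of $E_o$ and of the modules
$P_\sigma\oplus E_{\partial\sigma}[-1]$ for $o\ne\sigma\in\Lambda$, and the
same holds without truncation. Unwinding this recursion gives $\widetilde L$ a
basis of words. Each word belongs to a flag
$o\prec\sigma_1\prec\dots\prec\sigma_a$, and its letters are basis elements of
$B_\infty^{>0}$ and of the $B_{\sigma_i}^{>0}$. Every letter contributes
positive degree, so each flag carries $O(1)$ words. Hence $\widetilde L^j$ has
rank $O(f(\Delta))$. The module structures preserve flags, and in the
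differential only the term $-w$ changes the flag, by inserting one cone. So
the coefficient of a word in $du$ depends only on the coefficients of~$u$ at
words that belong to subflags. Each row of the matrix of $d$ therefore has
$O(1)$ non-zero entries, and Euclidean norm at most $h^{O(1)}$.

The truncation at $\sigma$ requires certain coordinates to vanish, and certain
components to be killed by the differential of $\beta_\sigma$. All later steps
are direct sums and tensor products with free modules, which preserve kernels.
Thus $L^j$ is the kernel of an integer matrix
$\phi\colon\widetilde L^j\to\ZZ^t$ whose rows also have norm at most
$h^{O(1)}$. The map $y\mapsto(0,y)$ embeds $H^{j+1}(L)$ in the cokernel of
$$
  (\phi,d)\colon\widetilde L^j\longrightarrow\ZZ^t\oplus\widetilde L^{j+1}.
$$
If this matrix has rank $r$, the order of the torsion of its cokernel divides
every minor of size~$r$. Since $r=O(f(\Delta))$, Hadamard's inequality bounds
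that order by $h^{O(f(\Delta))}$. Multiplying over the degrees up to $2n$ gives
the bound for the torsion.

By Corollary~\ref{torsion}, the number $e(\Delta)$ divides the product of the
torsion orders of the groups $IH\b(X_{\partial\sigma};\ZZ)$, because
$X_{\partial\sigma}$ is the product of $Z^*_\sigma$ with a torus. We apply the
bound to each $\partial\sigma$ and use
$\sum_\sigma f(\partial\sigma)\le f(\Delta)$.
\end{proof}

For the lower bound we use cones over bipyramids. Let $Q$ be a convex polygon
with at least four edges, defined by one inequality $a_i\xi+b_i\eta+c_i\ge0$
with integer coefficients for each edge. Let $\sigma_Q$ be the cone in $\ZZ^4$
generated by the vectors
$$
  (a_i,b_i,c_i,0),\qquad(0,0,1,1),\qquad(0,0,0,-1).
$$
It is dual to the cone over the prism $Q\times[-1,0]$.

\begin{lemma}\label{area}
Suppose that the prime $p$ divides no non-zero minor, of any size, of the
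matrix of these generators, but divides the numerator of $2\area(Q)$. Then $p$
is exceptional for $\langle\sigma_Q\rangle$.
\end{lemma}

\begin{proof}
Each proper face $\tau$ of $\sigma=\sigma_Q$ is simplicial, and its generators
form a basis of $N_\tau\otimes\FF_p$. So on $\partial\sigma$, the minimal
extension sheaf over $\FF_p$ is~$\A$, and $E_{\partial\sigma}$ is the
Stanley--Reisner ring of the bipyramid. Call its variables $x_i,y_+,y_-$, and
put $\lambda=\sum c_ix_i$. The four coordinate functions act as
$\sum a_ix_i$, $\sum b_ix_i$, $\lambda+y_+$ and $y_+-y_-$. Since $y_+y_-=0$,
the ring $\overline E_{\partial\sigma}$ is the quotient of $\FF_p[x_i]$ by
$$
  \textstyle\sum a_ix_i,\qquad\sum b_ix_i,\qquad\lambda^2,\qquad
  x_ix_j\ \text{ for disjoint edges $i,j$}.
$$

As a function of the $c_i$ near their given values, the area of $Q$ is a
quadratic form. Let $(\alpha_{ij})$ be its Hessian matrix. Then
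$\alpha_{ij}=0$ for disjoint edges, and $\alpha_{ij}=1/|a_ib_j-a_jb_i|$ for
adjacent ones. Invariance under translations gives
$\sum_ja_j\alpha_{ij}=\sum_jb_j\alpha_{ij}=0$, which also shows that the
$\alpha_{ii}$ are $p$-integral. Finally,
$\sum c_ic_j\alpha_{ij}=2\area(Q)\equiv0$ modulo~$p$. Hence
$x_ix_j\mapsto\alpha_{ij}$ defines a non-zero linear form on the part of
$\overline E_{\partial\sigma}$ of degree $4=\dim\sigma$. So (V) fails.
\end{proof}

\begin{theorem}\label{lower}
Every sufficiently large prime $p$ is exceptional for the fan of faces of a
four-dimensional cone of height $O((\log p)^3)$ with $O(\log p/\log\log p)$
flags.
\end{theorem}

\begin{proof}
By Chebyshev's estimates, there is an $x$ of the order of $\log p$ such that
the product $\ell$ of the primes $\ell_1,\dots,\ell_m$ up to~$x$ is at
least~$p$. Their number is $m=O(\log p/\log\log p)$.

Let $Q_0$ be the convex hull of the points $v_i=(2i,i(i-1))$ for
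$0\le i\le2m+1$, so that $v_{i+1}-v_i=2(1,i)$. The number $a=2\area(Q_0)$ is
an integer. Given $t_1,\dots,t_{2m}\in[0,1]$, cut off the triangles with
vertices
$$
  v_i,\qquad v_i+(1,i),\qquad v_i-t_i(1,i-1)\qquad(1\le i\le2m).
$$
They have disjoint interiors and areas $t_i/2$. The remaining convex
polygon~$Q$ satisfies $2\area(Q)=a-\sum t_i$.

Since $\ell\ge p$, there is an integer $b\equiv a\ell\bmod p$ with
$(m-1)\ell\le b<m\ell$. By the Chinese Remainder Theorem,
$$
  \frac b\ell=c+\sum_{i=1}^m\frac{r_i}{\ell_i}
$$
with integers $c$ and $0\le r_i<\ell_i$. The bounds on $b$ force $0\le c<m$.
Put $t_i=r_i/\ell_i$ for $i\le m$. Let $c$ of the remaining $t_i$ be~$1$, and
the others~$0$. Then $2\area(Q)=(a\ell-b)/\ell$. For $p>x$, its numerator is
divisible by~$p$.

The line of each edge of $Q$ passes through a lattice point of size
$(O(m),O(m^2))$, and has an integral direction vector of size $(O(x),O(mx))$.
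So we can choose the $a_i,b_i,c_i$ of size $O(m^2x)=O((\log p)^3)$. For
large~$p$, all minors of the generators of $\sigma_Q$ are then smaller
than~$p$ in absolute value, and Lemma~\ref{area} applies. The polygon has
$O(m)$ edges, so $\langle\sigma_Q\rangle$ has $O(m)$ flags.
\end{proof}

These cones can be placed in a lattice of any rank $n\ge4$. For them,
$f\log h=O(\log p)$, while $e\ge p$. So Theorem~\ref{upper} is optimal up to
the constant, even as a bound for a single exceptional prime. This completes
the proof of the Main Theorem. We have not determined the best value of~$C$.

\end{document}
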